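\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title[The Gevrey 2 threshold]{An elementary proof of the Gevrey 2
threshold for a hyperbolic operator\\ with triple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi and Nishitani proved that the Cauchy problem for the hyperbolic
operator $D_0^3-(D_1^2+x_1^2D_n^2)D_0-bx_1^3D_n^3$ is well posed in the
Gevrey class of order $2$ and, for a suitable $b$, in no larger Gevrey
class. We give short proofs of both facts. The first follows from an
explicit symmetric system. For the second, a count of the zeros of a
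polynomial in a half disc replaces the theory of Stokes multipliers. It
applies whenever $0<|b|<1/144$.
\end{abstract}

\maketitle

\section{Introduction}

When the characteristics of a hyperbolic operator are at most double, the
fundamental matrix is the main guide to the well posedness of the Cauchy
problem, see \cite{NB}. At a triple characteristic this matrix vanishes.
Bronshtein's theorem \cite{Bro} still gives well posedness in the Gevrey
classes of order $s<3/2$, and more is known when the propagation cone is
transversal to the manifold of triple points, see e.g.\ \cite{N1}.
Bernardi and Nishitani \cite{BN} showed what may happen without
transversality. They found an operator with polynomial coefficients and no
lower order terms for which well posedness stops exactly at $s=2$. Our
purpose is to prove their result by elementary means.

Their operator is
\begin{equation}\label{eq:P}
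P=D_0^3-\Omega D_0-bx_1^3D_n^3,\qquad \Omega=D_1^2+x_1^2D_n^2,
\end{equation}
where $n\ge2$, $x=(x_0,x')=(x_0,x_1,x'',x_n)\in\R^{n+1}$,
$D_j=-i\partial/\partial x_j$ and $b\in\R$. It is hyperbolic when
$|b|\le 2/(3\sqrt3)$.

The Gevrey class $\gamma^{(s)}$ consists of the smooth functions $g$ which
satisfy, on each compact set and for some $C,h>0$,
\begin{equation}\label{eq:gev}
|\partial^\nu g|\le Ch^{|\nu|}|\nu|!^s\quad\text{for all }\nu .
\end{equation}
We put $\gamma_0^{(s)}=\gamma^{(s)}\cap C_0^\infty$. The Cauchy problem
\begin{equation}\label{eq:CP}
Pu=f,\qquad D_0^ju(0,x')=u_j(x'),\quad j=0,1,2,
\end{equation}
is called \emph{well posed} in $\gamma^{(s)}$ if, given
$f,u_j\in\gamma^{(s)}$, every point of $\{x_0=0\}$ has a neighborhood in
which there is exactly one $C^\infty$ solution, and this solution is of
class $\gamma^{(s)}$ in $x'$. It is called \emph{locally solvable} in
$\gamma^{(s)}$ at the origin if, for $f=0$ and any
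$u_j\in\gamma^{(s)}(\R^n)$, there is a $C^\infty$ solution in a
neighborhood of the origin, which may depend on the
data.\footnote{The definition displayed in the arXiv version of \cite{BN}
lists only $j=0,1$, but the proofs there prescribe all three data.}

We prove the following two statements.

\begin{theorem}\label{thm:1}
If $|b|\le\frac{2}{3\sqrt3}$, then \eqref{eq:CP} is well posed in
$\gamma^{(2)}$.
\end{theorem}

\begin{theorem}\label{thm:2}
If $0<|b|<\frac1{144}$ and $s>2$, then \eqref{eq:CP} is not locally
solvable in $\gamma^{(s)}$ at the origin.
\end{theorem}

They imply Theorems 1.1 and 1.2 of \cite{BN}, the second of which asserts
non-solvability for some $b\in(0,\frac2{3\sqrt3})$. The value used in
\cite{BN} is $b=\sqrt{2/27}$. Our argument gives an interval of values,
which does not contain that one.

The main difficulty is to find a non-real $\tau$ for which
\[
\bigl(\tau^3-\tau(D_y^2+y^2)-by^3\bigr)w=0
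\]
has a nontrivial decaying solution on $\R$. In \cite{BN} this requires
Sibuya's subdominant solutions, a functional equation for their Stokes
multiplier, Picard's theorem, a symmetry of the zeros of the multiplier,
and an earlier result confining those zeros to two sectors. We know of no
other treatment of \eqref{eq:P}; for non-solvability results on other
models see \cite{N2}, \cite{BN2} and \cite{Be}.

Here we project the equation on the Hermite functions of degree at most $N$
and subtract $i/N$. One identity then shows that the resulting determinant
has no real zeros, and that null vectors belonging to zeros in the upper
half plane satisfy a bound which is uniform in $N$. The first fact traps a
zero in a half disc, and the second lets us pass to the limit. No
asymptotic theory of differential equations is needed.

Several ideas come from elsewhere. Finite dimensional approximation and
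small dissipative perturbations are familiar from proofs of the
Pontryagin--Krein invariant subspace theorem, see \cite{Sh} and \cite{KST}.
We were also guided by the instability of embedded eigenvalues of negative
Krein signature \cite{CPV}. The system in Section \ref{sec:est} comes from
writing the symbol of $P$ as a symmetric determinant, an explicit case of
the Lax conjecture \cite{LPR}. For $b=0$ its $3\times3$ block is the
symmetric member of M\'etivier's family of systems studied in \cite{N2}.
None of these results is used in the proofs. The deduction of
non-solvability from $w$ follows \cite{BN}, except that we let the data
accumulate at the origin, because the neighborhood of existence may depend
on them.

Section \ref{sec:est} contains the proof of Theorem \ref{thm:1} and Section
\ref{sec:opt} that of Theorem \ref{thm:2}. Section \ref{sec:cone} records
the geometric features of the example.

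\section{Energy estimates in the Gevrey 2 class}\label{sec:est}

Let $\hat u(x_0,x_1,\eta)$ be the Fourier transform of $u$ in
$(x_2,\dots,x_n)$, with $\eta=(\xi_2,\dots,\xi_n)$. Write
$\lr{\cdot}=(1+|\cdot|^2)^{1/2}$, $z=x_1\xi_n$ and
$\Lambda=\lr{\xi_n}^{1/2}$. Then $P$ becomes
\[
\hat P=D_0^3-(D_1^2+z^2)D_0-bz^3 .
\]
For fixed $\eta$ this is a strictly hyperbolic operator in $(x_0,x_1)$,
with principal part $D_0(D_0-D_1)(D_0+D_1)$. We use two classical facts,
for which see \cite[Chapters 4 and 6]{Mi}.
\begin{itemize}
\item[(i)] For $C_0^\infty$ data and right-hand side, the Cauchy problem
for $\hat P$ has a unique solution in $C^\infty(\R^2)$. It depends
continuously on $\xi_n$, the data and the right-hand side, and supports
propagate with speed at most $1$.
\item[(ii)] (Holmgren's theorem.) Let $a\in\R^n$ and let $\epsilon>0$ be
small enough. A smooth solution of $Pu=0$ in
$\{|x'-a|^2+|x_0|<\epsilon\}$ with zero Cauchy data vanishes in that set.
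\end{itemize}

On $[-1/\sqrt3,1/\sqrt3]$ the function $\alpha-\alpha^3$ takes every real
value of modulus at most $2/(3\sqrt3)$. Hence there are real $\alpha,\beta$
with
\begin{equation}\label{eq:ab}
\alpha^2+\beta^2=1,\qquad \alpha\beta^2=b .
\end{equation}
To a function $v(x_0,x_1)$ we attach the column vector $U$ with components
\[
U_1=(D_0+\alpha z)D_0v,\quad U_2=D_1D_0v,\quad
U_3=\beta z(D_0+\alpha z)v,\quad U_4=\Lambda D_0v .
\]
With $\|\cdot\|$ the norm of $L^2(\R_{x_1})$, put
$|U|_k^2=\sum_{j=0}^k\lr{\xi_n}^{2(k-j)}\|D_1^jU\|^2$, and likewise for
scalar functions.

\begin{lemma}\label{lem:energy}
Let $v\in C^\infty(\R^2)$ be supported in $\{|x_1|\le r+|x_0|\}$ for some
$r$. Then for all $k\ge0$ and $t\in\R$
\begin{equation}\label{eq:energy}
|U(t)|_k\le e^{(\Lambda+2k)|t|}
\Bigl(|U(0)|_k+\Bigl|\int_0^t|\hat Pv|_k\,dx_0\Bigr|\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have
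\begin{equation}\label{eq:sys}
D_0U=
\begin{pmatrix}
\alpha z&D_1&\beta z&0\\
D_1&-\alpha z&0&0\\
\beta z&0&0&0\\
0&0&0&-\alpha z
\end{pmatrix}U+
\begin{pmatrix}
\hat Pv\\ i\alpha\xi_n\Lambda^{-1}U_4\\ 0\\ \Lambda U_1
\end{pmatrix}.
\end{equation}
Indeed the first row follows from \eqref{eq:ab}, the second from
$[D_1,z]=-i\xi_n$, and the last two from the definition of $U$.

The matrix operator $S$ in \eqref{eq:sys} is symmetric, and
$[D_1^j,S]=-ij\xi_nBD_1^{j-1}$ with a constant matrix $B$ of norm at most
$|\alpha|+|\beta|\le2$. Also $|\alpha\xi_n|\Lambda^{-1}\le\Lambda$. Apply
$D_1^j$ to \eqref{eq:sys}, take the scalar product with
$\lr{\xi_n}^{2(k-j)}D_1^jU$, and sum the imaginary parts. With
$a_j=\lr{\xi_n}^{k-j}\|D_1^jU\|$ we get
\[
\frac12\Bigl|\frac{d}{dx_0}|U|_k^2\Bigr|
\le\Lambda|U|_k^2+2k\sum_{j=1}^ka_{j-1}a_j+|\hat Pv|_k|U|_k .
\]
Since $\sum a_{j-1}a_j\le|U|_k^2$, Gronwall's inequality gives
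\eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Uniqueness follows from (ii). For existence we may assume, after a cutoff,
that $f,u_j\in\gamma_0^{(2)}$. Let $v$ be the solution of $\hat Pv=\hat f$
with data $\hat u_j$ given by (i).

If $g\in\gamma_0^{(2)}(\R^n)$, integration by parts gives
$\lr{\eta}^m|\hat g|_k\le CA^{k+m}k!^2m!^2$ for all $k,m$. Minimizing over
$m$ we obtain, for some $\delta>0$ and a new $C$,
\begin{equation}\label{eq:type}
|\hat g|_k\le CA^kk!^2e^{-\delta\lr{\eta}^{1/2}},\qquad k\ge0 .
\end{equation}
So $U(0)$ and $\hat f(x_0)$ satisfy bounds of this form, uniformly in
$x_0$. (The factor $\Lambda$ in $U_4$ is absorbed by decreasing $\delta$.)
By Lemma \ref{lem:energy}, $U(x_0)$ satisfies such bounds for
$|x_0|\le\delta/2$, with $\delta/2$ in place of $\delta$ and new $C,A$. The
same is then true of
\[
D_0v=\Lambda^{-1}U_4\qquad\text{and}\qquad
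v=\hat u_0+i\int_0^{x_0}D_0v\,dt .
\]

Let $u$ be the inverse Fourier transform of $v$. We use Sobolev's
inequality in $x_1$ and the bound
$\int\lr{\eta}^me^{-\delta\lr{\eta}^{1/2}/2}\,d\eta\le C^{m+1}m!^2$. They
show that $u$, $D_0u$ and $(D_0+\alpha x_1D_n)D_0u$, hence also $D_0^2u$,
are continuous together with all their $x'$-derivatives, and are of class
$\gamma^{(2)}$ in $x'$ uniformly for $|x_0|\le\delta/2$. The function $u$
solves \eqref{eq:CP} in this strip, and the equation shows that it is
$C^\infty$ in $x_0$ as well.
\end{proof}

For data with fixed compact support and fixed $h$ in \eqref{eq:gev}, the
strip is fixed and the bounds for $u$ are proportional to the constant $C$
of the data. Thus the solution also depends continuously on the data.

\section{Sharpness of the Gevrey index}\label{sec:opt}

\subsection{The reduced equation}

On the real line consider
\[
H=D_y^2+y^2,\qquad L_b(\tau)=\tau^3-\tau H-by^3 ,
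\]
and the space $\mathcal B=\{w\in L^2(\R)\mid w',\,yw\in L^2(\R)\}$ with its
natural norm. It is contained in $L^1\cap L^\infty$, and by Rellich's
theorem it is compactly embedded in $L^2$. If $\tau\ne0$, every
distribution solution of $L_b(\tau)w=0$ is smooth. The heart of the matter
is the following.

\begin{proposition}\label{pro:eig}
If $0<|b|<1/144$, there exist $\tau$ with $\im\tau>0$ and
$w\in\mathcal B\setminus\{0\}$ such that $L_b(\tau)w=0$.
\end{proposition}

We begin by excluding real values of $\tau$.

\begin{lemma}\label{lem:real}
Let $b,\tau\in\R\setminus\{0\}$. If $w\in\mathcal B$ and $L_b(\tau)w=0$,
then $w=0$.
\end{lemma}

\begin{proof}
The equation reads $w''+Qw=0$ with $Q=\tau^2-y^2-(b/\tau)y^3$. Changing $y$
to $-y$ if necessary, we have $Q>0$ and $Q'>0$ on a half line
$y\ge y_0\ge1$. There $E=|w'|^2+Q|w|^2$ satisfies $E'=Q'|w|^2\ge0$. On the
other hand $E/y\le C(|w'|^2+y^2|w|^2)$ is integrable on this half line.
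Hence $E(y_0)=0$, so $w(y_0)=w'(y_0)=0$ and $w=0$.
\end{proof}

\subsection{Zeros of a finite determinant}

Let $V_N$ be the space of functions $q(y)e^{-y^2/2}$ with $q$ a polynomial
of degree at most $N$, and let $\Pi_N$ be the orthogonal projection of
$L^2(\R)$ onto $V_N$. This space is spanned by the Hermite functions
belonging to the eigenvalues $1,3,\dots,2N+1$ of $H$, and $\bigcup_NV_N$ is
dense in the Schwartz space $\mathcal S(\R)$, see
\cite[Appendix to V.3]{RS}. For $N\ge3$ set
\[
d_N(\tau,b)=\det\Bigl(\Pi_NL_b(\tau)\big|_{V_N}-\frac iN\Bigr).
\]
This is a polynomial in $(\tau,b)$. It vanishes exactly when there is a $w$
with
\begin{equation}\label{eq:null}
w\in V_N,\qquad\|w\|=1,\qquad \Pi_NL_b(\tau)w=\frac iN\,w .
\end{equation}

\begin{lemma}\label{lem:key}
If $b$ is real, $\im\tau\ge0$ and \eqref{eq:null} holds, then $\im\tau>0$
and
\begin{equation}\label{eq:bound}
\|w'\|^2+\|yw\|^2=(Hw,w)<3|\tau|^2 .
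\end{equation}
\end{lemma}

\begin{proof}
We have $\tau^3-\tau(Hw,w)-b(y^3w,w)=i/N$. Both scalar products are real,
so taking imaginary parts gives
\[
\im\tau\,\bigl(3(\re\tau)^2-(\im\tau)^2-(Hw,w)\bigr)=\frac1N .
\]
Both factors on the left must therefore be positive.
\end{proof}

Let $\Delta$ be the half disc $\{|\tau-1|<1/2,\ \im\tau>0\}$.

\begin{lemma}\label{lem:zero}
If $|b|<1/144$ and $N$ is large, then $d_N(\cdot,b)$ has a zero in
$\Delta$.
\end{lemma}

\begin{proof}
Take $N$ so large that $27|b|+1/N<3/16$. We claim that $d_N(\tau,b')\ne0$
when $\tau\in\partial\Delta$ and $-|b|\le b'\le|b|$.

Suppose otherwise, and take $w$ as in \eqref{eq:null} with $b'$ in place of
$b$. By Lemma \ref{lem:key}, $\tau$ is not real, so $|\tau-1|=1/2$, and
$(Hw,w)<27/4$. Since $H\ge9$ on the orthogonal complement of $V_3$, we get
$\|w-\Pi_3w\|^2<3/4$, that is $\|\Pi_3w\|>1/2$. Applying $\Pi_3$ to
\eqref{eq:null} gives
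\begin{equation}\label{eq:low}
\tau(\tau^2-H)\Pi_3w=b'\,\Pi_3y^3w+\frac iN\,\Pi_3w .
\end{equation}
On the circle $|\tau-1|=1/2$ we have $|\tau|\ge1/2$ and
$|\tau^2-(2j+1)|\ge3/4$ for every $j\ge0$. Hence the left side of
\eqref{eq:low} has norm at least $3/16$. For $v\in V_j$ we have
$yv\in V_{j+1}$ and $\|yv\|^2\le(Hv,v)\le(2j+1)\|v\|^2$. Therefore
$\|y^3\Pi_3\|\le\sqrt{7\cdot9\cdot11}<27$, and by duality the right side of
\eqref{eq:low} has norm at most $27|b|+1/N<3/16$. This proves the claim.

By the argument principle, $d_N(\cdot,b)$ has as many zeros in $\Delta$ as
\[
d_N(\tau,0)=\prod_{j=0}^N\Bigl(\tau^3-(2j+1)\tau-\frac iN\Bigr).
\]
The factor with $j=0$ has a zero $1+i/(2N)+O(N^{-2})$, which lies in
$\Delta$ for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:eig}]
For large $N$, Lemma \ref{lem:zero} gives $\tau_N\in\Delta$ and $w_N$
satisfying \eqref{eq:null}. By \eqref{eq:bound} the $w_N$ are bounded in
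$\mathcal B$. Along a subsequence, $\tau_N\to\tau\in\overline\Delta$, and
$w_N\to w$ weakly in $\mathcal B$ and strongly in $L^2$. In particular
$\|w\|=1$. If $v\in V_m$ and $N\ge m$, then
\[
(w_N,L_b(\bar\tau_N)v)=\frac iN(w_N,v).
\]
In the limit $(w,L_b(\bar\tau)v)=0$. By density this holds for all
$v\in\mathcal S(\R)$, so $L_b(\tau)w=0$. Since $\tau\ne0$, Lemma
\ref{lem:real} shows that $\tau$ is not real.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

Fix $\tau$ and $w$ as in Proposition \ref{pro:eig}. For $\mu\ge1$ put
\[
W_\mu(x)=e^{i\mu\tau x_0+i\mu^2x_n}\,w(\mu x_1).
\]
Then $PW_\mu=\mu^3e^{i\mu\tau x_0+i\mu^2x_n}(L_b(\tau)w)(\mu x_1)=0$. These
solutions impose a condition on the Cauchy data of any other solution.

\begin{lemma}\label{lem:nec}
Let $\omega\subset\R^n$ be an open cube and $g\in C_0^\infty(\omega)$. If
$Pu=0$ has a smooth solution near $\{0\}\times\overline\omega$ with Cauchy
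data $(0,0,g)$, then for some $C,c>0$
\begin{equation}\label{eq:nec}
\Bigl|\int g(x')\,e^{-i\mu^2x_n}\,\overline{w(\mu x_1)}\,dx'\Bigr|
\le Ce^{-c\mu},\qquad\mu\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By Holmgren's theorem and compactness there is $T>0$ such that $u$ is
defined near $[0,T]\times\overline\omega$ and vanishes near
$[0,T]\times\partial\omega$. With scalar products in $L^2(\omega)$, let
\[
J(x_0)=(D_0^2u-\Omega u,W_\mu)+(D_0u,D_0W_\mu)+(u,D_0^2W_\mu).
\]
Integration by parts gives $D_0J=(Pu,W_\mu)-(u,PW_\mu)=0$ on $[0,T]$. Now
$J(0)$ is the integral in \eqref{eq:nec}, and
$J(T)=O(\mu^2e^{-\mu T\im\tau})$ because $w$ is bounded.
\end{proof}

Next we check that the integration in $x_1$ costs only a power of $\mu$.
From now on a hat denotes the Fourier transform on $\R$. The function
$\hat w$ is bounded, is not identically zero, and satisfies
\[
\bigl(bD_\xi^3-\tau D_\xi^2-\tau\xi^2+\tau^3\bigr)\hat w=0 .
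\]
So it is smooth and vanishes at $0$ to some order $k\in\{0,1,2\}$. Write
$\hat w(\xi)=\xi^kr(\xi)$, with $r$ bounded and continuous and $r(0)\ne0$.
For $\phi\in C_0^\infty(\R)$, Parseval's formula and dominated convergence
give, as $\mu\to\infty$,
\begin{equation}\label{eq:mom}
\begin{split}
\mu^{k+1}\int\phi(x_1)\overline{w(\mu x_1)}\,dx_1
&=\frac1{2\pi}\int\xi^k\hat\phi(\xi)\,\overline{r(\xi/\mu)}\,d\xi\\
&\longrightarrow\overline{r(0)}\,D^k\phi(0).
\end{split}
\end{equation}

Fix $s'$ with $2<s'<s$. Choose real functions $\phi(x_1)$, $\psi(x'')$,
$\theta(x_n)$ of class $\gamma_0^{(s')}$, whose product is supported in
$(-1,1)^n$, such that
\[
\phi^{(k)}(0)\ne0,\qquad\int\psi\,dx''\ne0,\qquad
\theta\notin\gamma^{(2)} .
\]
If $n=2$ the factor $\psi$ is omitted. For $m\ge1$ the function
\[
g_m(x')=\phi(2^mx_1)\,\psi(2^mx'')\,\theta(2^mx_n-4)
\]
is supported in the cube
$\omega_m=2^{-m}\bigl((-1,1)^{n-1}\times(3,5)\bigr)$. These cubes have
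disjoint closures and tend to the origin. Since $s'<s$, there are $c_m>0$
such that $c_m|\partial^\nu g_m|\le2^{-m}|\nu|!^s$ for all $\nu$. Hence
\[
g=\sum_{m\ge1}c_mg_m\in\gamma_0^{(s)}(\R^n).
\]

Suppose that $Pu=0$ has a smooth solution with data $(0,0,g)$ in a
neighborhood of the origin. This neighborhood contains
$\{0\}\times\overline\omega_m$ for some $m$, and $g=c_mg_m$ near
$\overline\omega_m$. Lemma \ref{lem:nec}, together with \eqref{eq:mom} for
$\phi(2^m\,\cdot)$, gives
\[
|\hat\theta(2^{-m}\mu^2)|\le C\mu^{k+1}e^{-c\mu}
\]
for large $\mu$. As $\theta$ is real, it follows that
$|\hat\theta(\xi)|\le C'e^{-c'|\xi|^{1/2}}$ on $\R$ with $c'>0$. By Fourier
inversion $\theta\in\gamma^{(2)}$, contrary to its choice. \qed

\section{The cone and the roots}\label{sec:cone}

The example owes its interest to two properties established in
\cite[Section 4]{BN}. They play no role in the proofs above, and both can
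be read off from the localization. Let $0<|b|<2/(3\sqrt3)$, and let $\rho$
be a point of the triple manifold $\Sigma=\{x_1=\xi_0=\xi_1=0\}$ with
$\xi_n=1$. The localization of the symbol $p$ of $P$ at $\rho$ is
\[
p_\rho=\xi_0^3-(\xi_1^2+x_1^2)\xi_0-bx_1^3 .
\]

First, the propagation cone is not transversal to $\Sigma$. The
hyperbolicity cone $\Gamma_\rho$ is the set where $\xi_0$ exceeds the three
roots of $p_\rho$. These roots add up to zero, so $\xi_0>0$ on
$\Gamma_\rho$. Hence the vector $\partial/\partial x_0$, which is tangent
to $\Sigma$, belongs to the propagation cone
\[
\{X\mid(d\xi\wedge dx)(X,Y)\le0\ \text{ for all }Y\in\Gamma_\rho\}.
\]

Second, $p$ has no smooth root near $\rho$. The linear part
$\ell(x_1,\xi_1)$ of such a root, with the other variables fixed, would
satisfy $\ell\,(\ell^2-\xi_1^2-x_1^2)=bx_1^3$. Then $\ell$ divides $x_1^3$,
so $\ell=ax_1$. The coefficient of $x_1\xi_1^2$ gives $a=0$, which
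contradicts $b\ne0$.

\end{document}
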